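# Generalized Kähler structures beyond symplectic type: splitting, Poisson normal forms and the complete toric classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all torus-invariant generalized Kähler structures on compact toric manifolds, removing the symplectic-type hypothesis from the earlier classifications. We also prove structure theorems that need no symmetry. On a compact Kähler manifold with indecomposable tangent bundle, every generalized Kähler structure is of symplectic type, up to a sign. On a Fano manifold with $b_2=1$, the other generalized complex structure is moreover always a B-transform of a holomorphic Poisson structure. Y. Wang proved the latter property for anti-diagonal toric structures of symplectic type.

## 1. Introduction

A *generalized Kähler* (GK) structure $(g,I,J)$ is a metric together with two orthogonal complex structures such that $d^c_I\omega_I=-d^c_J\omega_J$ is closed. Here $\omega_I=g(I\cdot,\cdot)$ and $d^c=i(\bar\partial-\partial)$. It determines two generalized complex structures $L_1,L_2$ [Gu], which are exchanged by $J\mapsto -J$. It is of *symplectic type* if $I+J$ is everywhere invertible, that is, if $L_2$ is a B-transform of a symplectic structure.

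Write $T_{\mathbb C}=TM\otimes\mathbb C$ and $e^b(X+\xi)=X+\xi+\iota_Xb$. A holomorphic Poisson structure $\sigma$ and a symplectic form $\omega$ define the generalized complex structures
$$L_\sigma=T^{0,1}\oplus\{\sigma\xi+\xi:\xi\in T^{*1,0}\},\qquad L_\omega=e^{i\omega}T_{\mathbb C}.$$
We write $L\cong L'$ if $L$ and $L'$ differ by a diffeomorphism and by $e^b$ with $b$ real and closed.

### 1.1 Previous results

Building on Boulanger [Bo], Wang [W1] studied GK structures that are *toric*, of *symplectic type* and *anti-diagonal*. He proved:

* **(i)** $L_1$ is a B-transform of a Poisson structure that is holomorphic for a third complex structure, which is toric Kähler.
* **(ii)** Every toric Kähler potential, together with any real skew matrix, gives such a structure, and all of them arise in this way.

Wang [W2] and Apostolov–Streets–Ustinovskiy [ASU1], [ASU2, Lemma 6.3] removed the anti-diagonal hypothesis from the classification. Toric GK structures of symplectic type correspond to triples $(\tau,A,B)$, where $\tau$ is a symplectic potential, $A,B$ are real skew matrices, and $\operatorname{Hess}\tau+iB>0$ on every face of the polytope. This is the most general classification I know of. The recent papers [APS, HS, HZ] also assume symplectic type.

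Without symmetry, two special cases of Theorem A below were known. For surfaces with even $b_1$ on which $I$ and $J$ induce the same orientation, one of $I\pm J$ is everywhere invertible [AGG]. If $I$ and $J$ commute, the tangent bundle splits holomorphically [AG].

### 1.2 New results without symmetry

All manifolds are compact and connected.

**Theorem A.** *Let $(M,g,I,J)$ be GK. Suppose that $(M,I)$ satisfies the $\partial\bar\partial$-lemma, for example that it admits some Kähler metric. Then there is a holomorphic decomposition*
$$T^{1,0}_IM=T_+\oplus T_0\oplus T_-,$$
*all of whose partial sums are integrable, such that:*

1. *$\dim_{\mathbb C}\ker(I\mp J)\le\operatorname{rank}T_\pm$ at every point;*
2. *some holomorphic 2-form on $M$ is nondegenerate on $T_0$.*

*In particular, if $T^{1,0}_IM$ is not a direct sum of two nonzero integrable holomorphic subbundles, then $(g,I,J)$ or $(g,I,-J)$ is of symplectic type.*

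Some hypothesis is needed. The Hopf surface $(\mathbb H\setminus0)/\mathbb Z$ has the standard GK structure with $Iv=iv$ and $Jv=qiq^{-1}v$ at the point $q$. There $I=J$ on one elliptic curve and $I=-J$ on another.

Call a de Rham class *$\sigma$-trivial* if its pullback to the Lie algebroid cohomology $H^2(L_\sigma)$ vanishes.

**Theorem B.** *Let $(M,g,I,J)$ be GK, with $(M,I)$ projective and rationally connected. Then $(M,I)=M_+\times M_-$, where a factor may be a point. There are holomorphic Poisson structures $\sigma_\pm$ on $M_\pm$ and a symplectic form $F$ taming $I$ such that*
$$L_1=e^{iF}(L_{\sigma_+}\times T_{\mathbb C}M_-),\qquad L_2=e^{iF}(T_{\mathbb C}M_+\times L_{\sigma_-}).\tag{1}$$
*Let $\omega_\pm$ be any taming symplectic forms on $M_\pm$ with $[F]=[\omega_+]+[\omega_-]$, for instance the restrictions of $F$ to slices. If each $[\omega_\pm]$ is $\sigma_\pm$-trivial, which holds whenever $[F]\in\mathbb R\,c_1(M,I)$, then*
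$$L_1\cong L_{\sigma_+}\times L_{\omega_-},\qquad L_2\cong L_{\omega_+}\times L_{\sigma_-}.\tag{2}$$
*The same statements hold, with $M_-$ a point, for every compact GK manifold of symplectic type.*

**Corollary 1.** *Let $(M,I)$ be Fano with $b_2=1$, for example a projective space or a Grassmannian. For every GK structure $(g,I,J)$, after replacing $J$ by $-J$ if necessary, $L_2$ is symplectic and $L_1$ is a B-transform of a Poisson structure that is holomorphic for a third complex structure $J_0\cong I$.*

On these manifolds the Poisson description in (i) therefore needs none of Wang's three hypotheses. We do not assert that $J_0$ is compatible with $F$, as it is in Wang's case.

### 1.3 The toric classification

A *toric GK manifold* is a GK manifold of real dimension $2n$ with an effective action of an $n$-torus $\mathbb T$ that preserves $(g,I,J)$ and has a fixed point. No symplectic form is assumed.

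A *toric datum* consists of the following.

* A splitting $\mathbb T=\mathbb T_+\times\mathbb T_-$, where a factor may be trivial. Let $\varepsilon=\pm1$ on $\mathfrak t_\pm$ and on $\mathfrak t^*_\pm$. We use a basis adapted to the splitting.
* A product of Delzant polytopes $\Delta=\Delta_+\times\Delta_-=\{l_j\ge0\}$, with $\Delta_\pm\subset\mathfrak t^*_\pm$. The primitive inward normals $v_j=dl_j$ satisfy $\varepsilon v_j=\varepsilon_jv_j$ with $\varepsilon_j=\pm1$.
* Complex skew matrices $\beta_\pm=A_\pm+iB_\pm\in\Lambda^2\mathfrak t_\pm\otimes\mathbb C$. Put $\beta=\beta_+\oplus\beta_-=A+iB$.
* A function $\tau=\frac12\sum_j\varepsilon_jl_j\log l_j+h$ with $h\in C^\infty(\Delta)$.

On every open face $P=P_+\times P_-$ of $\Delta$, including the interior, we require
$$\operatorname{Hess}(\tau|_P)+iB_+>0\ \text{ on }TP_+,\qquad -\operatorname{Hess}(\tau|_P)+iB_->0\ \text{ on }TP_-.\tag{P}$$
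There is no condition on $A$ or on the mixed derivatives of $\tau$.

Let $M_\Delta$ be the Delzant manifold. On its open dense part $M^\circ$ it has action-angle coordinates $(x,\varphi)$, and $\omega=dx\wedge d\varphi=\omega_++\omega_-$. Put
$$\zeta=\varepsilon\nabla\tau+i\varphi.$$
Define $I$ and $J$ on $M^\circ$ by the holomorphic coordinates
$$I:\ z=\zeta+\beta x,\qquad J:\ z'=\Big((\zeta-\beta x)_+,\ -\overline{(\zeta-\beta x)_-}\Big).\tag{3}$$
Let $g$ be the symmetric part of $\omega(\cdot,I\cdot)$.

**Theorem C.** *For every toric datum, $(g,I,J)$ extends to a toric GK structure on $M_\Delta$. Every toric GK manifold is equivariantly isomorphic to one of these. The datum is unique up to translating $(\Delta,\tau)$ and adding an affine function to $\tau$. Moreover, (2) always holds equivariantly, with $M_\pm=M_{\Delta_\pm}$ and*
$$\sigma_\pm=\tfrac12\sum_{j,k}(\beta_\pm)_{jk}\,\partial_{z_j}\wedge\partial_{z_k}.$$

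The case $\mathfrak t_-=0$ is the classification of [W2, ASU1, ASU2]. The case $\mathfrak t_-=0$, $B=0$ is that of [W1].

## 2. Closed extensions

A *closed extension* of $\omega_I$ is a closed real 2-form $F=\omega_I+\alpha+\bar\alpha$ with $\alpha$ of type $(2,0)$. It satisfies
$$F(X,IY)=g(X,Y)+b(X,Y),\qquad b=i(\alpha-\bar\alpha),$$
so it tames $I$. The equation $dF=0$ means $\partial\alpha=0$ and $\bar\partial\alpha=-\partial\omega_I$. Hence
$$db=d^c_I\omega_I.\tag{4}$$

If $dd^c_I\omega_I=0$ and the $\partial\bar\partial$-lemma holds, a closed extension exists: write $\partial\omega_I=\partial\bar\partial\gamma$ and take $\alpha=\partial\gamma$. It is unique if $h^{2,0}=0$.

**Lemma 2.** *Let closed 2-forms $F,F'$ tame complex structures $I,J$. Let $g,g'$ be the symmetric parts of $F(\cdot,I\cdot)$ and $F'(\cdot,J\cdot)$. Then $g=g'$ and $(g,I,J)$ is GK if and only if*
$$K(X,Y)=F(X,IY)+F'(JX,Y)\tag{5}$$
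*defines a closed 2-form $K$.*

*For a real 2-form $K$, put $W_1=K+i(F+F')$ and $W_2=K+i(F-F')$. Then (5) is equivalent to*
$$W_1(T^{0,1}_J,T^{0,1}_I)=0,\qquad W_2(T^{1,0}_J,T^{0,1}_I)=0.\tag{6}$$

*Proof.* Write $F'(\cdot,J\cdot)=g'+b'$. The right side of (5) equals $g-g'+b+b'$, so the first claim follows from (4). Since (5) is real, it suffices to test it on $Y\in T^{0,1}_I$. Splitting $X$ into $J$-types gives (6). ∎

The equivalence of (5) and (6) does not use taming.

## 3. Proof of Theorem A

We use the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and the bracket
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi.$$
Both are preserved by $e^\Theta$ for every closed complex 2-form $\Theta$. Unlabelled types refer to $I$.

Choose a closed extension $F$ and set
$$E_+=\{X+\iota_X(g-b):X\in T^{0,1}_I\}=e^{iF}T^{0,1}_I,\qquad E_-=\{Y-\iota_Y(g+b):Y\in T^{0,1}_J\}.$$
By (4) and Gualtieri's equivalence theorem [Gu], the maximal isotropic subbundles
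$$L_1=E_+\oplus E_-,\qquad L_2=E_+\oplus\bar E_-$$
are involutive. They are the two generalized complex structures of $(g,I,J)$.

**Step 1: a holomorphic involution.** This step is Gualtieri's holomorphic reduction [Gu], trivialized by $F$. The bundle $e^{-iF}L_k$ is maximal isotropic and contains $T^{0,1}$. Therefore
$$e^{-iF}L_k=T^{0,1}\oplus D_k,\qquad D_k\subset T^{1,0}\oplus T^{*1,0}.\tag{7}$$
Bracketing with a section $Y$ of $T^{0,1}$ acts as $\bar\partial_Y$ modulo $T^{0,1}$. So $D_k$ is a holomorphic subbundle, and its holomorphic sections are closed under the bracket. Since $L_1\cap L_2=E_+$, the bundles $D_1$ and $D_2$ are complementary.

Let $R$ equal $+1$ on $D_2$ and $-1$ on $D_1$. It is holomorphic and skew for the pairing, so
$$R=\begin{pmatrix}N&\sigma\\ \Omega&-N^*\end{pmatrix},\qquad N^2+\sigma\Omega=1,\qquad N\sigma=\sigma N^*.\tag{8}$$
Here $N$ is a holomorphic endomorphism, $\sigma$ a holomorphic bivector and $\Omega$ a holomorphic 2-form. By the $\partial\bar\partial$-lemma, $d\Omega=0$.

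The bivector $\sigma$ is Hitchin's Poisson tensor [Hi]. Indeed, on $E_-\oplus\bar E_-\cong T_{\mathbb C}$ the map $R$ is $-iJ$, and $\xi\in T^{*1,0}$ corresponds to $-\frac12g^{-1}\xi$ modulo $E_+$. This gives $\sigma\xi=\frac14[I,J]g^{-1}\xi$.

**Step 2: $N$ has zero Nijenhuis torsion.** This is the holomorphic analogue of a computation of Crainic [Cr]. Since $D_1$ and $D_2$ are involutive, all local holomorphic sections satisfy
$$[Ru,Rv]-R[Ru,v]-R[u,Rv]+[u,v]=0.$$
Take vector fields $u=X$ and $v=Y$. The covector part of $[RX,Y]+[X,RY]$ is
$$\mathcal L_X\iota_Y\Omega-\iota_Yd\iota_X\Omega=\iota_{[X,Y]}\Omega.$$
By (8), the vector part of the identity is therefore
$$[NX,NY]-N[NX,Y]-N[X,NY]+N^2[X,Y]=0.$$
Equivalently, $\mathcal L_{NX}N=N\mathcal L_XN$. By induction and the Leibniz rule, $\mathcal L_{p(N)X}\,p(N)=p(N)\,\mathcal L_Xp(N)$ for every polynomial $p$ with constant coefficients. So $p(N)$ also has zero torsion.

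**Step 3: the decomposition.** The coefficients of the characteristic polynomial of $N$ are holomorphic functions on $M$, hence constant. Let $T_\pm$ be the generalized eigenbundles for $\pm1$, and let $T_0$ be the sum of the others.

The projection onto any partial sum is a constant polynomial in $N$. It has zero torsion, so its image is integrable. On $T_0$ the map $\sigma\Omega=1-N^2$ is invertible. Also $\Omega N=N^*\Omega$, because $R^2=1$, so the three summands are $\Omega$-orthogonal. Hence $\Omega$ is nondegenerate on $T_0$.

Finally, the definition of $L_2$ gives $L_2\cap T^*_{\mathbb C}\cong T^{0,1}_I\cap T^{1,0}_J$, which has dimension $\dim_{\mathbb C}\ker(I+J)$. By (7) and (8),
$$L_2\cap T^*_{\mathbb C}=D_2\cap T^{*1,0}\subset\ker(N^*+1).$$
Thus $\dim_{\mathbb C}\ker(I+J)\le\operatorname{rank}T_-$. The same argument with $L_1$ handles $I-J$. If neither $I+J$ nor $I-J$ is everywhere invertible, then $T_-$ and $T_+\oplus T_0$ are both nonzero. ∎

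## 4. Proof of Theorem B

### 4.1 Proof of (1)

A rationally connected projective manifold is simply connected and has $h^{2,0}=0$. Hence $\Omega=0$, $N^2=1$ and $T_0=0$.

Höring [Ho, Theorem 1.4] proved that a decomposition of the tangent bundle of such a manifold into two integrable subbundles comes from a product decomposition. So $(M,I)=M_+\times M_-$, with $T_\pm$ the tangent bundles of the factors.

By (8), $\sigma$ maps $T^*_\pm$ to $T_\pm$. Put $\sigma_\pm=\mp\frac12\sigma|_{T^*_\pm}$. The eigenbundles of $R$ are
$$D_1=T_-\oplus\{\sigma_+\xi+\xi:\xi\in T_+^*\},\qquad D_2=T_+\oplus\{\sigma_-\xi+\xi:\xi\in T_-^*\}.$$
Let $Y$ be a local holomorphic vector field on $M_-$ and $f$ a local holomorphic function on $M_+$. Then
$$[Y,\sigma_+df+df]=[Y,\sigma_+df]\in D_1\cap T_+=0.$$
So $\sigma_+$ is a bivector on $M_+$, and it is Poisson because its graph is involutive. The same holds for $\sigma_-$. Now (7) is (1).

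Suppose instead that the structure is of symplectic type, on any compact manifold. The form defined by $F(X,(I+J)Y)=2g(X,Y)$ is a closed extension of $\omega_I$, and it satisfies $F(X,IY)=-F(JX,Y)$; see [ASU1, §2.2]. Then $L_2=e^{iF}T_{\mathbb C}$, so $D_2=T^{1,0}$ in (7). Its complement $D_1$ is the graph of a holomorphic Poisson structure. This is (1) with $M_-$ a point.

### 4.2 Three lemmas

For a maximal isotropic involutive subbundle $L$, let $\pi:L\to T_{\mathbb C}$ be the projection and $d_L$ the Lie algebroid differential. Let $e$ be any section of $T_{\mathbb C}\oplus T^*_{\mathbb C}$, and let $u,v\in\Gamma(L)$. The Courant axioms give
$$\langle[e,u],v\rangle=-\pi(u)\langle e,v\rangle+\pi(v)\langle e,u\rangle+\langle e,[u,v]\rangle=-\big(d_L\langle e,\cdot\rangle\big)(u,v).\tag{9}$$

**Lemma 3.** *If a real 2-form $G$ tames $I$ and $D\subset T^{1,0}\oplus T^{*1,0}$ is isotropic, then $L=e^{iG}(T^{0,1}\oplus D)$ satisfies $L\cap\bar L=0$.*

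*Proof.* It suffices to show that every real element $X+\xi\in L$ vanishes. The covector $\gamma=\xi-i\iota_XG$ has type $(1,0)$, and $\gamma(X)=0$ by isotropy. So $\gamma(IX)=0$. The imaginary part gives $G(X,IX)=0$, hence $X=0$. Then $\xi$ is real and of type $(1,0)$, so $\xi=0$. ∎

**Lemma 4 (Moser's argument).** *Let $\Theta$ be a closed real 2-form with $\pi^*\Theta=d_La$ for some $a\in\Gamma(L^*)$. Suppose that $L^s=e^{is\Theta}L$ satisfies $L^s\cap\overline{L^s}=0$ for $0\le s\le1$. Then $L^1\cong L^0$. If a torus preserves $L$ and $\Theta$, the isomorphism can be chosen equivariant.*

*Proof.* For $u\in\Gamma(L)$ put $u_s=e^{is\Theta}u$. Since $L^s$ has no nonzero real elements, the pairing gives a real-linear isomorphism $TM\oplus T^*M\to(L^s)^*$. So there is a unique real section $e_s=X_s+\xi_s$ with $\langle e_s,u_s\rangle=ia(u)$ for all $u$. By (9),
$$\langle\partial_su_s+[e_s,u_s],v_s\rangle=i\Theta(\pi u,\pi v)-i\,d_La(u,v)=0.$$
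Thus $\partial_su_s+[e_s,u_s]\in\Gamma(L^s)$.

Let $\Phi_s$ be the flow of $X_s$, and put $b_s=\int_0^s\Phi_r^*d\xi_r\,dr$. Then
$$\partial_s\big(e^{-b_s}\Phi_s^*u_s\big)=e^{-b_s}\Phi_s^*\big(\partial_su_s+[e_s,u_s]\big).$$
Hence the subbundle $e^{-b_s}\Phi_s^*L^s$ is independent of $s$. For equivariance, first average $a$ over the torus. ∎

The next lemma is the standard fact that Poisson line bundles have $\sigma$-trivial Chern class. We prove the two cases we need.

**Lemma 5.** *The class $c_1(M)$ is $\sigma$-trivial. So is the class of any divisor whose local equations $f$ have $\sigma(df)/f$ holomorphic.*

*Proof.* For the divisor, let $s$ be the canonical section of its line bundle, and choose a Hermitian metric. The form $\partial\log|s|^2$ is locally $df/f$ plus a smooth form, so its pullback to $L_\sigma$ is smooth. Its differential is the curvature.

For $c_1(M)$, fix a Hermitian metric on the canonical bundle. A local holomorphic volume form $\mu$ has a modular vector field $V_\mu$, defined by $V_\mu f=\operatorname{div}_\mu(\sigma\,df)$. This field is holomorphic and preserves $\sigma$, so $\langle V_\mu,\cdot\rangle$ is $d_{L_\sigma}$-closed by (9). Replacing $\mu$ by $e^k\mu$ adds $\pi^*dk$ to it. Therefore
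$$a=\pi^*\partial\log|\mu|^2-\langle V_\mu,\cdot\rangle$$
is globally defined, and $d_{L_\sigma}a$ is the pullback of the curvature. ∎

### 4.3 Proof of (2) and of Corollary 1

Take $L=L_{\sigma_+}\times L_{\omega_-}$ and $\Theta=F-\omega_-$. The form $\Theta$ is cohomologous to the pullback of $\omega_+$, and the projection $L\to L_{\sigma_+}$ is a Lie algebroid morphism. So $\pi^*\Theta$ is $d_L$-exact. Moreover,
$$L^s=e^{i(sF+(1-s)\omega_-)}(T^{0,1}\oplus D_1).$$
For $0<s\le1$ the form $sF+(1-s)\omega_-$ tames $I$, so Lemma 3 applies. For $s=0$, $L$ is a product of generalized complex structures. Since $L^s=L_1$ at $s=1$, Lemma 4 gives $L_1\cong L$.

The proof for $L_2$ is symmetric. If $[F]\in\mathbb R\,c_1(M)$, then $[\omega_\pm]\in\mathbb R\,c_1(M_\pm)$ and Lemma 5 applies. This proves Theorem B.

Fano manifolds are rationally connected, by the theorem of Campana and Kollár–Miyaoka–Mori. If $b_2=1$, then one of the factors $M_\pm$ is a point, and $[F]\in\mathbb R\,c_1(M)$. This proves Corollary 1. ∎

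*Remark.* The recent preprint [OA] proves that an integrable splitting of the tangent bundle of a compact Kähler manifold lifts to a product decomposition of the universal cover. Using it in place of [Ho] extends Theorem B to all simply connected compact Kähler manifolds with $h^{2,0}=0$. Nothing else here depends on [OA].

## 5. Theorem C: existence

Write $\eta=\operatorname{Re}\zeta=\varepsilon\nabla\tau$ and $\omega'=\omega_+-\omega_-$. Since $dx\wedge d(\varepsilon\eta)=0$, we can define
$$K_\tau=2\,dx_+\wedge d\eta_+=2\,dx_-\wedge d\eta_-=2\sum_{a\in+,\ b\in-}\frac{\partial^2h}{\partial x_a\partial x_b}\,dx_a\wedge dx_b.$$
This is a smooth closed form on $M_\Delta$.

**Lemma 6.** *If $I,J$ have holomorphic coordinates (3), then (5) holds on $M^\circ$ for $(F,F',K)=(\omega,\omega',K_\tau)$.*

*Proof.* Here $W_1=2\,dx_+\wedge d\zeta_+$ and $W_2=2\,dx_-\wedge d\zeta_-$. Let $X\in T^{0,1}_J$ and $Y\in T^{0,1}_I$, and put $u=dx_+(X)$, $v=dx_+(Y)$. By (3), $d\zeta_+(X)=\beta_+u$ and $d\zeta_+(Y)=-\beta_+v$. Since $\beta_+$ is skew,
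$$W_1(X,Y)=-2(u\cdot\beta_+v+\beta_+u\cdot v)=0.$$
For $X\in T^{1,0}_J$ we have $d\zeta_-(X)=\beta_-dx_-(X)$, and the same computation gives $W_2(X,Y)=0$. So (6) holds. ∎

For an open face $P$, put $M_P=x^{-1}(P)$. It is open in the fixed set of a subtorus, so it is a complex submanifold for every invariant complex structure. For $\xi\in TP$, the form $\langle\xi,dz\rangle$ extends smoothly across $M_P$, because $\langle\xi,v_j\rangle=0$ whenever $l_j$ vanishes on $P$. On $M_P$ these forms are the differentials of functions $z_P$, given by formula (3) for $\tau|_P$ and $\beta|_{TP}$.

**Lemma 7.** *Suppose that $dz_P$ has type $(1,0)$ for a complex structure $I$ on $M_P$. Then $\omega$ tames $I$ on $M_P$ if and only if (P) holds on $P$.*

*Proof.* On $M_P$ we have $dz_P=Q\,dx+i\,d\varphi$, where $Q=\varepsilon\operatorname{Hess}(\tau|_P)+\beta|_{TP}$. So the $(0,1)$-vectors are exactly the $U$ with $u=dx(U)$ arbitrary and $d\varphi(U)=iQu$. Writing $U=X+iIX$, we get
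$$\omega(X,IX)=\tfrac i2\,\omega(U,\bar U)=\operatorname{Re}(\bar u^TQu).$$
The matrix $A$ and the off-diagonal part of $\varepsilon\operatorname{Hess}\tau$ are real and skew. So the Hermitian part of $Q$ is block diagonal, with the two blocks in (P). ∎

Now fix a toric datum. By Guillemin [G], $M_\Delta$ has an $\omega$-compatible toric complex structure $I_0$ with holomorphic coordinates
$$z^0=\tfrac12\sum_jv_j\log l_j+i\varphi.$$
For $c\in\mathfrak t_{\mathbb C}$, let $t_c$ be the biholomorphism of $(M_\Delta,I_0)$ that translates $z^0$ by $c$. The difference $k=z-z^0$ is a smooth function on $\Delta$. So
$$\Phi(p)=t_{k(x(p))}(p)$$
is a smooth equivariant map of $M_\Delta$. It is homotopic to the identity and satisfies $z^0\circ\Phi=z$.

Let $p\in M_P$. The tangent space at $p$ is the $\omega$-orthogonal sum of $T_pM_P$ and the nontrivial weight planes of the stabilizer. We examine $d\Phi$ on each part.

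* On the weight planes, $dx=0$. So $d\Phi$ agrees there with the differential of the biholomorphism $t_{k(x(p))}$.
* $\Phi$ preserves $M_P$, and $z^0_P\circ\Phi=z_P$. By (P), the Jacobian of $\operatorname{Re}z_P$ has positive definite symmetric part. So $\Phi|_{M_P}$ is a local diffeomorphism.

Thus $\Phi$ is a local diffeomorphism. It is a diffeomorphism because $M_\Delta$ is compact and simply connected. The complex structure $\Phi^*I_0$ extends $I$. It equals $I_0$ on the weight planes, so $\omega$ tames it everywhere by Lemma 7.

Let $\rho$ be complex conjugation on the factor $M_{\Delta_-}$, given by $\varphi_-\mapsto-\varphi_-$. By (3), $\rho^*J$ is the structure $I$ associated with $(\tau,-\beta_+,-\bar\beta_-)$. These data also satisfy (P), by complex conjugation. So $J$ extends smoothly and is tamed by $\rho^*\omega=\omega'$.

The identity of Lemma 6 holds on all of $M_\Delta$ by continuity. By Lemma 2, $(g,I,J)$ is GK.

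## 6. Theorem C: every toric structure arises

Let $(M,g,I,J)$ be a toric GK manifold.

**Step 1: three closed forms.** Ishida and Karshon [IK] proved that a compact connected complex $n$-manifold with an effective holomorphic action of the compact $n$-torus having a fixed point is equivariantly biholomorphic to a smooth complete toric variety. This applies to both $I$ and $J$. Such a variety is rational. So it is simply connected, has $h^{2,0}=0$, and satisfies the $\partial\bar\partial$-lemma [DGMS].

Hence $\omega_I$ and $\omega_J$ have unique closed extensions $F$ and $F'$, which are invariant by uniqueness. Let $K$ be the closed 2-form (5). For $a\in\mathfrak t$, let $X_a$ be the fundamental vector field. Define $x,x',\nu:M\to\mathfrak t^*$ by
$$\iota_{X_a}F=-d\langle x,a\rangle,\qquad\iota_{X_a}F'=-d\langle x',a\rangle,\qquad\iota_{X_a}K=-d\langle\nu,a\rangle.$$
The value of a closed invariant 2-form on $(X_a,X_b)$ is constant, and it vanishes at a fixed point. So the orbits are isotropic for all three forms, and $x,x',\nu$ are invariant.

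By Delzant's theorem [De], we may identify $(M,F)$ with $M_\Delta$, where $\Delta=x(M)=\{l_j\ge0\}$. Then $x'$ and $\nu$ are bounded smooth functions on the interior $\Delta^\circ$.

**Step 2: boundary behaviour.** The complexified torus actions give holomorphic coordinates $z$ for $I$ and $z'$ for $J$ on $M^\circ$, with $dz(X_a)=dz'(X_a)=ia$. They are unique up to constants. We claim that there are signs $\varepsilon_j$ such that
$$z=\tfrac12\sum_jv_j\log l_j+i\varphi+k(x),\qquad z'=\tfrac12\sum_j\varepsilon_jv_j\log l_j+i\varphi+k'(x),\tag{10}$$
with $k,k'$ smooth on the closed polytope $\Delta$.

Fix a vertex, and use its normals $v_1,\dots,v_n$ as a basis. Let $\mathcal U$ be the union of the $M_P$ whose closures contain the corresponding fixed point. The functions $w_j=\sqrt{2l_j}\,e^{i\varphi_j}$ are smooth coordinates on $\mathcal U$.

The complex torus orbits of $(M,J)$ are the connected components of the orbit-type strata of $\mathbb T$, so they are the sets $M_P$. Hence $\mathcal U$ is also the affine toric chart of $(M,J)$ at this fixed point. Its coordinate $Z_j$ has weight $\varepsilon_j=\pm1$ times that of $w_j$. It vanishes exactly where $w_j$ does, and it equals $e^{\varepsilon_jz'_j}$ up to a constant factor.

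For real $w$, the function $Z_j$ is odd in $w_j$ and even in the other variables. By Whitney's theorem on smooth even functions [Wh] and equivariance, $Z_j=w_jc_j(x)$ if $\varepsilon_j=1$, and $Z_j=\bar w_jc_j(x)$ if $\varepsilon_j=-1$. Here $c_j$ is smooth up to the boundary. It has no zeros, because $Z_j\neq0$ where $w_j\ne0$ and $dZ_j\ne0$ everywhere.

Taking logarithms gives (10) for $z'$ on each chart, and hence on $\Delta$. The sign $\varepsilon_j$ depends only on the facet, since it is determined by the growth of $z'$ there. The same argument applies to $I$. In that case all signs are $+1$, because $F$ tames $I$ at the fixed points.

**Step 3: two constant isotropic subspaces.** On $\Delta^\circ$ define
$$p_1=z-z',\quad m_1=\nu+i(x+x'),\qquad p_2=z+\bar z',\quad m_2=\nu+i(x-x').$$
Give $\mathfrak t_{\mathbb C}\oplus\mathfrak t^*_{\mathbb C}$ its natural symmetric bilinear pairing.

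*Claim. For $r=1,2$, the complexified differential of $\Psi_r=(p_r,m_r)$ has as its image a maximal isotropic subspace $\Lambda_r$ that does not depend on the point.*

Replacing $J$ by $-J$ changes $(F',x',z')$ to $(-F',-x',-\bar z')$ and fixes $K$. So it suffices to treat $r=1$.

Let $v$ be a complex tangent vector to $\Delta^\circ$. It has unique lifts $U\in T^{0,1}_I$ and $U'\in T^{0,1}_J$. Their difference is tangent to the orbit, and applying $dz$ shows that $U-U'=X_a$ with $a=i\,dp_1(v)$. By (6),
$$0=W_1(U',U)=W_1(U',X_a)=i\langle dm_1(v),dp_1(v)\rangle.\tag{11}$$
So the image is isotropic.

Suppose that $d\Psi_1(v)=0$. Then $U=U'$, and $W_1(U,X_c)=0$ for all $c\in\mathfrak t$. Since $JU=-iU$, formula (5) gives
$$0=W_1(U,X_c)=F(U,IX_c+iX_c).$$
The vectors $IX_c+iX_c$ span $T^{1,0}_I$. Hence $F(U,\bar U)=0$, and $U=0$ by taming. So the image has dimension $n$ and is maximal isotropic.

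Finally, $\langle\partial_a\partial_b\Psi_1,\partial_c\Psi_1\rangle$ is symmetric in $a,b$. It is skew in $b,c$, by differentiating the isotropy condition. So it vanishes. The second derivatives of $\Psi_1$ therefore lie in the image of $d\Psi_1$, and that image is constant. This proves the claim.

**Step 4: the polytope splits.** Fix $x_0\in\Delta^\circ$. By the claim, $\Psi_r(x)-\Psi_r(x_0)\in\Lambda_r$. The functions $m_r$ are bounded, and by (10),
$$p_1=\sum_{\varepsilon_j=-1}v_j\log l_j+O(1),\qquad p_2=\sum_{\varepsilon_j=1}v_j\log l_j+O(1).$$
Divide by $\log l_j$, and let $x$ tend to an interior point of the $j$-th facet. We get $(v_j,0)\in\Lambda_1$ if $\varepsilon_j=-1$, and $(v_j,0)\in\Lambda_2$ if $\varepsilon_j=1$.

Pair this vector with $d\Psi_r$ and take real and imaginary parts:
$$\langle d\nu,v_j\rangle=0,\qquad\langle dx',v_j\rangle=\varepsilon_j\langle dx,v_j\rangle.$$
The normals span $\mathfrak t$, so $d\nu=0$.

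Let $\mathfrak t_\pm$ be the span of the $v_j$ with $\varepsilon_j=\pm1$. For $a\in\mathfrak t_+\cap\mathfrak t_-$ we have $\langle dx,a\rangle=\langle dx',a\rangle=-\langle dx,a\rangle$, so $a=0$. Thus $\mathfrak t=\mathfrak t_+\oplus\mathfrak t_-$ and $dx'=\varepsilon\,dx$.

The normals at a vertex form a lattice basis, so $\mathbb T=\mathbb T_+\times\mathbb T_-$. Every normal lies in $\mathfrak t_+$ or $\mathfrak t_-$, so $\Delta=\Delta_+\times\Delta_-$ is a product of Delzant polytopes.

**Step 5: the matrices.** We now have $dm_1=2i\,dx_+$ and $dm_2=2i\,dx_-$. By (11), the map $((p_1)_+,0)$ has skew Jacobian. A map with skew Jacobian is affine, by the same symmetric–skew argument as in Step 3. The $-$ rows of the Jacobian vanish, so its $-$ columns vanish too. The same reasoning applies to $(0,(p_2)_-)$.

After adding a constant to $z'$, we obtain
$$(z-z')_+=2\beta_+x_+,\qquad(z+\bar z')_-=2\beta_-x_-$$
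with constant complex skew matrices $\beta_\pm$. Setting $\zeta=z-\beta x$ gives (3).

By (10), $\operatorname{Im}\zeta-\varphi$ is smooth on $\Delta$. Rotating each orbit by this function is an equivariant diffeomorphism that preserves $x$. So we may assume that $\zeta=\eta+i\varphi$ with $\eta$ real. The identity $F=\omega$ will be re-established in Step 7.

**Step 6: the potential.** Put $y=\operatorname{Re}z=\eta+Ax$ and $y'=\operatorname{Re}z'=\varepsilon(\eta-Ax)$. In the coordinates $z$ we have $IX_b=-\partial/\partial y_b$, and similarly for $J$. So $K(X_a,X_b)=0$ and (5) give
$$\frac{\partial x_a}{\partial y_b}=\frac{\partial x'_b}{\partial y'_a}.$$
Invert these matrices and use $dx'=\varepsilon\,dx$ and $\varepsilon A=A\varepsilon$. With $D\eta=\partial\eta/\partial x$, this gives
$$D\eta+A=\big(\varepsilon(D\eta-A)\varepsilon\big)^T=\varepsilon(D\eta)^T\varepsilon+A.$$
Thus $\varepsilon D\eta$ is symmetric, and $\varepsilon\eta=\nabla\tau$ for a function $\tau$ on $\Delta^\circ$. By (10), the function $h=\tau-\frac12\sum\varepsilon_jl_j\log l_j$ has a gradient that is smooth on $\Delta$. Hence $h\in C^\infty(\Delta)$.

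**Step 7: the metric.** Consider the differences
$$\delta F=F-\omega,\qquad\delta F'=F'-\omega',\qquad\delta K=K-K_\tau.$$
Each vanishes on contraction with every $X_a$, because $dx'=\varepsilon\,dx$ and $d\nu=0$. By Lemma 6, whose proof does not use (P), they satisfy the linear identity (5). Taking $Y=X_a$ gives $\delta F(\cdot,IX_a)=0$. The fields $X_a$ and $IX_a$ span $TM^\circ$, so $F=\omega$.

Hence $g$ is the symmetric part of $\omega(\cdot,I\cdot)$. The forms $dz_P$ have type $(1,0)$ on $M_P$ by continuity, so Lemma 7 gives (P). The structure therefore comes from a toric datum.

**Uniqueness.** The form $F$ is determined by $(g,I)$, and $x,z,z'$ are determined up to constants. These determine $\Delta$ up to translation, the signs $\varepsilon_j$, the matrix $\beta$, and $\nabla\tau$ up to a constant. Conversely, translating $(\Delta,\tau)$ or adding an affine function to $\tau$ does not change $\omega$, $dz$ or $dz'$.

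## 7. Theorem C: the Poisson description

We compute $L_1$ for a toric datum. By (5),
$$e^{-i\omega}E_-=\{Y-\iota_YW_1:Y\in T^{0,1}_J\}.$$
For such a $Y$, put $u=dx_+(Y)$. Then $d\zeta_+(Y)=\beta_+u$, so $\iota_YW_1=2u\cdot dz_+$ and $dz_+(Y)=2\beta_+u$. Adding $T^{0,1}_I$ and comparing dimensions gives, on $M^\circ$,
$$e^{-i\omega}L_1=\{V+\lambda\cdot dz_+:\ V\in T_{\mathbb C},\ dz_+(V)=-\beta_+\lambda\}.\tag{12}$$
Under the biholomorphism $\Phi:(M,I)\to M_{\Delta_+}\times M_{\Delta_-}$ of Section 5, the right side is $L_{\sigma_+}\times T_{\mathbb C}M_{\Delta_-}$. The equality extends to $M$ by continuity. The computation for $L_2$ is symmetric. So (1) holds with $F=\Phi_*\omega$, which is cohomologous to $\omega_++\omega_-$.

The fields $\partial_{z_j}$ are tangent to the toric divisors, whose classes span $H^2$. By Lemma 5, every class on $M_{\Delta_\pm}$ is $\sigma_\pm$-trivial. The argument of Section 4.3 now gives (2) equivariantly. This completes the proof of Theorem C. ∎

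*Remark.* Let $\mathfrak t_-=0$, and let $J_0$ be the toric Kähler structure with coordinates $\zeta$. Substituting $\lambda'=\lambda+dx(V)$ in (12) gives $L_1=e^{-\Theta}L_{\sigma_0}$, where
$$\Theta=\tfrac12\sum\beta_{jk}\,dx_j\wedge dx_k,\qquad\sigma_0=\tfrac12\sum\beta_{jk}\,\partial_{\zeta_j}\wedge\partial_{\zeta_k}.$$
For real $\beta$ this is exactly Wang's statement (i). For $B\ne0$ the form $\Theta$ is not real, so this formula is not a B-transform, and Lemma 4 is needed.

**Corollary 8.**

1. *A toric GK structure is of symplectic type if and only if $\mathfrak t_-=0$. Its complex structures commute if and only if $\beta=0$.*
2. *For every $\Delta_+\times\Delta_-$, every pair $(\beta_+,\beta_-)$ occurs, with no smallness condition.*
3. *If $\Delta$ is a product of $r$ indecomposable polytopes, the equivariant isomorphism classes of toric GK structures with polytope $\Delta$ are parametrized by a disjoint union of $2^r$ nonempty convex sets. Exactly one of these sets consists of structures of symplectic type.*

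*Proof.* If $\mathfrak t_-=0$, then $2g(X,X)=\omega(X,(I+J)X)$, so $I+J$ is invertible. Otherwise $J=-I$ on some weight plane at each fixed point. The commutator $[I,J]$ vanishes exactly when $\sigma_+$ and $\sigma_-$ do, by Step 1 of Section 3 and Section 4.1. This proves part 1.

For part 2, take $h=\frac c2(|x_+|^2-|x_-|^2)$ with $c\ge\|B\|$.

For part 3, a splitting assigns a sign to each indecomposable factor, and condition (P) is convex in $(h,\beta)$. ∎

**Example.** On $\mathbb{CP}^2\times\mathbb{CP}^2$, let $x_+=(x_1,x_2)$ and $x_-=(x_3,x_4)$. Take any nonzero real $\beta_\pm$, and $h=c\,x_1x_3$ with any $c\neq0$. Condition (P) holds for all such values. The resulting $I$ and $J$ do not commute, and neither $I+J$ nor $I-J$ is everywhere invertible. By uniqueness of the datum, the structure is not a product of toric GK surfaces.
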